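# The hiatus problem for a leaky curve in ℝ³: all eigenvalue branches to all logarithmic orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gap of length $2\varepsilon$ is cut in a curve supporting a $\delta$-interaction in $\mathbb R^3$. Exner and Kondej found that the eigenvalues move by a multiple of $\varepsilon\ln\varepsilon$, up to $o(\varepsilon\ln\varepsilon)$. Under their hypotheses we obtain the complete expansion in inverse powers of $\ln\varepsilon$, and a formula with a power-saving error. We also correct the leading coefficient. For smooth curves we do the same for every branch of a multiple eigenvalue, and for analytic curves we prove that the eigenvalue splits completely. The expansions are universal. An explicit recursion determines all their coefficients in terms of multiple zeta values.

## 1. Introduction and results

### 1.1 The operator

Let $I\ni0$ be a bounded open interval, and let $\gamma:\bar I\to\mathbb R^3$ parametrize a simple $C^1$ arc or loop by arc length. Write $r=|s-t|$ and $\rho=|\gamma(s)-\gamma(t)|$. As in [EK], assume
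$$\rho\ge r(1-cr^\sigma)\quad\text{for some }c>0,\ \sigma>1.\tag{1}$$
For a loop, this is required of the periodic extension. Put $I_0=I$ and $I_\varepsilon=I\setminus[-\varepsilon,\varepsilon]$. Functions on subsets of $\mathbb R$ are extended by zero, and are real unless indicated otherwise.

Fix $\alpha\in\mathbb R$. For $z=-\kappa^2<0$ define $G_z:L^2(I)\to L^2(\mathbb R^3)$ by
$$G_zf(x)=\int_I\frac{e^{-\kappa|x-\gamma(t)|}}{4\pi|x-\gamma(t)|}f(t)\,dt .$$
Let $Q_z^\varepsilon$ be the Birman–Schwinger operator of [EK]. The operator $A_z^\varepsilon=2\pi(\alpha-Q_z^\varepsilon)$ in $L^2(I_\varepsilon)$ acts on $W^{1,2}(I_\varepsilon)$ by
$$A_z^\varepsilon f(s)=(2\pi\alpha-\ln2)f(s)+\int_{\mathbb R}\frac{f(s)1_{r<1}-f(t)}{2r}\,dt+\int_I\Big(\frac1{2r}-\frac{e^{-\kappa\rho}}{2\rho}\Big)f(t)\,dt.\tag{2}$$
We use its Friedrichs extension, which agrees with the self-adjoint closure used in [EK].

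The Hamiltonian $H_\varepsilon$, with interaction supported on $\gamma(I_\varepsilon)$, is defined by
$$(H_\varepsilon-z)^{-1}=(-\Delta-z)^{-1}+2\pi G_z(A_z^\varepsilon)^{-1}G_z^*\tag{3}$$
whenever $A_z^\varepsilon$ is boundedly invertible. Write $H=H_0$ and $A_z=A_z^0$. We use the following standard facts [EK, §§3–4], [Po]:

- The negative spectrum of $H$ is discrete.
- For $\lambda<0$, $G_\lambda$ maps $\ker A_\lambda$ bijectively onto $\ker(H-\lambda)$.
- For $z,\lambda<0$,
$$A_z-A_\lambda=2\pi(\lambda-z)G_z^*G_\lambda .\tag{4}$$

Fix an eigenvalue $\lambda<0$ of $H$ of multiplicity $m$. Let $\psi_j=G_\lambda\phi_j$, $1\le j\le m$, be an $L^2(\mathbb R^3)$-orthonormal eigenbasis. For small $\varepsilon$, the operator $H_\varepsilon$ has exactly $m$ eigenvalues near $\lambda$ (see §3). We write them as $\lambda+\delta_j(\varepsilon)$, with $\delta_1\ge\dots\ge\delta_m\ge0$.

### 1.2 Previous results

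To my knowledge, the best result on this problem is still that of Exner and Kondej [EK, Theorems 6.5 and 6.6]:
$$\delta_j=\mathrm{const}_j\,\varepsilon|\ln\varepsilon|+o(\varepsilon\ln\varepsilon).$$
The codimension-one problem was treated in [EY], and the general spectral theory for closed curves in [BFKLR].

For small Dirichlet holes, eigenvalue shifts are governed by capacities [Co, AFHL]. The leading terms of all branches for the planar Laplacian are given in [ALM] and its 2026 corrigendum. For fractional Laplacians of positive order, [AFN] treats simple eigenvalues and [FRS] treats multiple ones. For a hole shrinking to a point, [FRS] gives the leading term of the largest branch and shows that the others are $o(\text{capacity})$. These results do not cover (2), which has logarithmic order.

From these works we borrow the use of capacities and of bases adapted to orders of vanishing. Section 5 also uses the endpoint-variation formula from Krein's theory of convolution equations (see [De]).

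### 1.3 New results

Let $\gamma_E$ be Euler's constant, let $E=(-1,1)$, and put
$$\ell=2\pi\alpha-\ln(4\varepsilon),\qquad X(\xi)=\ln(2e^{\gamma_E}|\xi|),\qquad \omega_\ell=\tfrac12\ln\big(e^2+e^{2(\ell+X)}\big).$$
Using the unitary Fourier transform, define the quadratic form
$$c_\ell[f]=\inf\Big\{\int_{\mathbb R}\omega_\ell|\hat g|^2\,d\xi:\ g=f\text{ on }E\Big\}.$$
Write $c_\ell(f,g)$ for its bilinear form. It depends only on $\ell$, and not on the curve or on $\lambda$.

Suppose $\gamma$ is $C^\infty$ near $0$. Then so are the $\phi_j$, by Lemma 3. The filtration of $\ker A_\lambda$ by order of vanishing at $0$ has quotients of dimension at most one. We can therefore choose the orthonormal basis so that
$$\phi_j(s)=a_js^{k_j}+O(s^{k_j+1}),\quad a_j\ne0\quad(j\le m_0),\qquad k_1<\dots<k_{m_0},$$
and so that $\phi_j$ vanishes to infinite order for $j>m_0$. Set
$$D_0=1,\qquad D_j(\ell)=\det\big(c_\ell(x^{k_i},x^{k_{i'}})\big)_{i,i'\le j}.$$

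**Theorem 1.** Assume (1), and let $\beta=\frac{\sigma-1}{2(\sigma+1)}$. As $\varepsilon\to0$:

(a) One has
$$\delta_1=\frac{\varepsilon\,c_\ell[1]}{2\pi}\sum_{i=1}^m\phi_i(0)^2+O(\varepsilon^{1+\beta}\ell),\qquad \delta_j=O(\varepsilon^{1+2\beta}\ell)\quad(j\ge2).$$

(b) If $\gamma$ is $C^\infty$ near $0$, then
$$\delta_j=\frac{a_j^2}{2\pi}\,\varepsilon^{2k_j+1}\,\frac{D_j(\ell)}{D_{j-1}(\ell)}\,\big(1+O(\varepsilon\ell)\big)\qquad(j\le m_0).$$
For $j>m_0$, $\delta_j=O(\varepsilon^N)$ for every $N$.

(c) If $\gamma$ is real-analytic on $I$, then $m_0=m$. In particular, $\lambda$ splits into $m$ simple eigenvalues, wherever the gap is placed.

The second theorem expands $c_\ell$. We work in the field $\mathbb F=\mathbb R((\ell^{-1}))$ of formal Laurent series. Put $\partial=d/d\ell$ and $J_n=(1-\partial/n)^{-1}=\sum_{j\ge0}(\partial/n)^j$.

**Theorem 2.** There is a series $\Lambda=\ell+\sum_{n\ge0}d_n\ell^{-n}$ with the following properties.

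(a) Define $U_0=1$, $\;U_i=\Lambda^{-1}J_i(\Lambda U_{i-1})$ for odd $i$, and $U_i=J_iU_{i-1}$ for even $i\ge2$. If $i+j$ is odd, then $c_\ell(x^i,x^j)=0$. If $i+j$ is even, there is a complete asymptotic expansion
$$c_\ell(x^i,x^j)\sim\frac2{i+j+1}\,J_{i+j+1}(\Lambda U_iU_j)\qquad(\ell\to\infty).$$

(b) The sequence defined by $\Lambda_0=\Lambda$ and
$$\Lambda_{k+1}\Big(\ell+\frac2{2k+1}\Big)=\frac{(J_{2k+1}\Lambda_k)(\ell)^2}{\Lambda_k(\ell)}\tag{5}$$
converges coefficientwise to
$$\Lambda_\infty=\exp\Big(\frac{\Gamma(1-\partial)}{\Gamma(1-\partial/2)^2}\,\ln\ell\Big).\tag{6}$$
This property determines every $d_n$, through formula (20) below.

(c) Each $d_n$ is a rational linear combination of multiple zeta values of weight $n+1$. The first terms are
$$\Lambda=\ell-\frac{\zeta(2)}\ell-\frac{5\zeta(3)}{4\ell^2}-\frac{83\zeta(4)}{8\ell^3}+\cdots .$$

Thus, under the hypotheses of [EK] alone, $\delta_1$ has a complete expansion, which begins
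$$\delta_1=\frac\varepsilon\pi\sum_i\phi_i(0)^2\Big[\ell+1-\frac{\zeta(2)}\ell+\frac{\zeta(2)-\frac54\zeta(3)}{\ell^2}-\frac{2\zeta(2)-\frac52\zeta(3)+\frac{83}8\zeta(4)}{\ell^3}\Big]+O\Big(\frac\varepsilon{\ell^4}\Big).\tag{7}$$
The series are asymptotic; we do not claim that they converge.

In the smooth case, Cauchy's determinant formula gives the leading term of each branch with $j\le m_0$:
$$\delta_j\sim\frac{a_j^2\,\varepsilon^{2k_j+1}|\ln\varepsilon|}{\pi(2k_j+1)}\prod_{\substack{i<j\\ k_i\equiv k_j\ (\mathrm{mod}\ 2)}}\Big(\frac{k_j-k_i}{k_j+k_i+1}\Big)^2 .$$
For example, take a double eigenvalue of a circle of radius $R$, with $\phi_1\propto\cos(ns/R)$ and $\phi_2\propto\sin(ns/R)$. The two theorems give
$$\frac{\delta_2}{\delta_1}=\frac{n^2\varepsilon^2}{3R^2}\Big(1+\frac4{3\ell}-\frac1{3\ell^2}+O(\ell^{-3})\Big).$$

**Corrections to the arXiv version of [EK].** Our normalization is $\iint e^{-\kappa\rho}\phi(s)\phi(t)\,ds\,dt=8\pi\kappa$, with $\kappa=\sqrt{-\lambda}$. In it, the coefficient stated in [EK] for a simple eigenvalue is $\frac2\pi\phi(0)^2$, whereas (7) gives $\frac1\pi\phi(0)^2$. The extra factor arises in their Lemma 6.1. For instance, $\int_{-\varepsilon}^\varepsilon\ln\big(4(\varepsilon^2-s^2)\big)ds$ equals $4\varepsilon(\ln4\varepsilon-1)$, not $8\varepsilon\ln2\varepsilon$. For a multiple eigenvalue, their matrix of leading coefficients should be replaced by $\frac1\pi(\phi_i(0)\phi_j(0))_{i,j}$, which has rank at most one.

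## 2. Comparison with a straight line

Put
$$b=2e^{1-\gamma_E-2\pi\alpha},\qquad \nu(y)=\frac{e^{-b|y|}}{2|y|},\qquad \omega(\xi)=1+\tfrac12\ln(1+\xi^2/b^2).$$
Then $\omega(\xi/\varepsilon)=\omega_\ell(\xi)$. The Fourier multiplier $M$ with symbol $\omega$ is
$$Mg(s)=g(s)+\int\big(g(s)-g(t)\big)\nu(s-t)\,dt .$$
It maps the Schwartz space $\mathcal S$ bijectively onto itself.

As a function of $\xi^2$, $\omega$ is a complete Bernstein function, so its reciprocal is a Stieltjes function [SSV, Theorem 7.3]. Since $\omega(0)=1$ and $\omega(\infty)=\infty$, it follows that
$$M^{-1}\text{ is convolution with }\int_{(0,\infty)}\tfrac\tau2e^{-\tau|y|}\,\varrho(d\tau)\tag{8}$$
for a probability measure $\varrho$.

The first two terms of (2) form the multiplier $1+\ln(|\xi|/b)$. Convolution with $(1-e^{-br})/(2r)$ has symbol $\frac12\ln(1+b^2/\xi^2)$. Hence $A_z^\varepsilon$ is the compression to $I_\varepsilon$ of $M+S_z$, where $S_z$ has kernel
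$$S_z(s,t)=\frac{e^{-br}}{2r}-\frac{e^{-\kappa\rho}}{2\rho}.$$

**Form domain.** Let $\Theta=1/\rho-1/r\ge0$. For an arc this kernel is bounded, by (1). For a loop of length $L$ it is at most $C/(L-r)$. In both cases it defines a bounded operator on $L^2(I)$, in the second case by Hilbert's inequality. Since $S_z+\Theta/2$ is Lipschitz, $S_z$ is a bounded operator too.

The form domain of $A_z^\varepsilon$ is therefore
$$V_\varepsilon=\Big\{f\in L^2(I_\varepsilon):\int\omega|\hat f|^2<\infty\Big\}.$$
Here we use the density of $C_c^\infty(I_\varepsilon)$ in $V_\varepsilon$, which follows by a partition of unity, translation and mollification; see [CW]. In particular, the form of $A_z^\varepsilon$ is the restriction of the form of $A_z$ to $V_\varepsilon$.

**Positivity.** The sum of $M$ and convolution with $(e^{-br}-e^{-\kappa r})/(2r)$ has symbol at least $1+\ln(\kappa/b)$. The rest of the kernel $S_z$ has modulus at most $\Theta/2$. Hence $A_z^\varepsilon\ge1$ for all $\varepsilon$, once $z$ is sufficiently negative.

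**Hölder continuity.** Let $K\subset I$ be a compact interval. On $\bar I\times K$ we have $\Theta\le Cr^{\sigma-1}$ and $|\nabla\Theta|\le Cr^{-2}$. For two points at small distance $d$, use the gradient bound if one of them has $r\ge4d^{1/(\sigma+1)}$, and the size bound otherwise. This gives $S_z\in C^{2\beta}(\bar I\times K)$. All our Hölder norms include the supremum norm.

**Localization.** For $\chi\in C_c^\infty(I)$ and $g\in\mathcal S$,
$$A_z(\chi g)=\chi Mg+Bg,\qquad B(s,t)=\big(\chi(s)-\chi(t)\big)\nu(s-t)+S_z(s,t)\chi(t),\tag{9}$$
where $s\in I$ and $t\in\mathbb R$. The first term of $B$ is $\operatorname{sgn}(s-t)$ times a bounded Lipschitz function. So $t\mapsto B(\cdot,t)\in L^2(I)$ is bounded and $\beta$-Hölder. Consequently
$$B^*:L^2(I)\to C^\beta(\mathbb R)\quad\text{is bounded.}\tag{10}$$

**Lemma 3.**

(a) If $A_zf=h\in C^\beta(\bar I)$, then $\|\chi f\|_{C^\beta}\le C(\|h\|_{C^\beta}+\|f\|_2)$.

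(b) Let $\phi\in\ker A_\lambda$. If $\gamma$ is smooth on an open interval $U\subset I$, so is $\phi$. If $\gamma$ is real-analytic on $U$, so is $\phi$.

*Proof.* Pairing (9) with $f$ gives
$$\chi f=M^{-1}(\chi h-B^*f).\tag{11}$$
Part (a) follows from (8) and (10).

*Smoothness.* On $U\times U$, the function $\rho/r$ is smooth and positive, and equals $1$ on the diagonal. Hence the restrictions of $S_\lambda$ to $s>t$ and to $s<t$ extend smoothly across the diagonal. The same holds for $B$.

Let $\chi\in C_c^\infty(U)$ and suppose $\phi\in C^n(U)$. Splitting the integral $B^*\phi(t)$ at $s=t$ shows that $B^*\phi\in C^{n+1}(U)$. Off $\operatorname{supp}\chi$ we have $B^*\phi=\nu*(\chi\phi)$, which is smooth and decays with all its derivatives. Thus $B^*\phi$ has bounded continuous derivatives up to order $n+1$ on $\mathbb R$. By (8) and (11), so does $\chi\phi$. Induction, starting from (a), proves smoothness.

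*Analyticity.* The two extensions of $S_\lambda$ are now analytic. Fix $t_0\in U$ and take $\chi=1$ near $t_0$. The function $w=-B^*\phi$ is bounded on $\mathbb R$. Splitting its integral at $t_0$ and at $t$ gives, near $t_0$,
$$w=w_0+\mathcal V\phi,\qquad \mathcal Vu(t)=\int_{t_0}^tk(s,t)u(s)\,ds .$$
Here $w_0$ is holomorphic near $t_0$, and $k$ is holomorphic near $(t_0,t_0)$.

For small $\eta$ let
$$I'=(t_0-\eta,t_0+\eta),\qquad \Omega=\{t\in\mathbb C:|\operatorname{Re}t-t_0|+|\operatorname{Im}t|<\eta\}.$$
By (11), $\phi=F+\mathcal T\phi$ on $I'$, where
$$F=M^{-1}\big(1_{I'}w_0+1_{\mathbb R\setminus I'}w\big),\qquad \mathcal Tu=M^{-1}(1_{I'}\mathcal Vu).$$
For $u\in H^\infty(\Omega)$, consider
$$\frac\tau2\int_{t_0-\eta}^te^{-\tau(t-s)}u(s)\,ds+\frac\tau2\int_t^{t_0+\eta}e^{-\tau(s-t)}u(s)\,ds .$$
This is holomorphic in $t\in\Omega$. It is bounded by $\sqrt2\|u\|_\infty$, because the two segments of integration have slope at most one in modulus. Averaging over $\tau$ as in (8) shows that $M^{-1}1_{I'}$ acts on $H^\infty(\Omega)$ with norm at most $\sqrt2$.

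The corresponding integrals of $w$ over the two real half-lines outside $I'$ are also bounded and holomorphic on $\Omega$. So $F$ extends to an element of $H^\infty(\Omega)$. The operator $\mathcal T$ has norm $O(\eta)$ on both $L^\infty(I')$ and $H^\infty(\Omega)$. For small $\eta$, therefore, $\phi=\sum_n\mathcal T^nF$ extends holomorphically to $\Omega$. ∎

## 3. Reduction to the universal capacity

Fix $z<\lambda$ with $A:=A_z\ge1$, and let $\mathfrak a$ be the form of $A$. For $f\in V_0$ define
$$\operatorname{cap}_\varepsilon[f]=\min\{\mathfrak a[g]:g-f\in V_\varepsilon\}.$$
The space $V_\varepsilon$ is the $\mathfrak a$-orthogonal complement of $\{A^{-1}\mu:\mu\in C_c^\infty(-\varepsilon,\varepsilon)\}$. This gives the first formula below. The same argument for $M$, followed by scaling, gives the second:
$$\operatorname{cap}_\varepsilon[f]=\sup_\mu\frac{\langle f,\mu\rangle^2}{\langle A^{-1}\mu,\mu\rangle},\qquad \varepsilon\,c_\ell[f(\varepsilon\,\cdot)]=\sup_\mu\frac{\langle f,\mu\rangle^2}{\langle M^{-1}\mu,\mu\rangle}.\tag{12}$$
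Both suprema are over nonzero $\mu\in C_c^\infty(-\varepsilon,\varepsilon)$.

Extension by zero maps $C^\beta(\bar E)$ boundedly into $H^{\beta/2}(\mathbb R)$, and $\omega_\ell\le C\ell(1+|\xi|)^\beta$ for $\ell\ge1$. Hence
$$c_\ell[f]\le C\ell\,\|f\|^2_{C^\beta(\bar E)}.\tag{13}$$

**Lemma 4.** Uniformly in $f\in V_0$,
$$\operatorname{cap}_\varepsilon[f]=\varepsilon\,c_\ell[f(\varepsilon\,\cdot)]\,\big(1+O(\varepsilon\ell)\big).$$

*Proof.* Let $\|u\|_*=\sup\{|\int uw|:\|w\|_{C^\beta(\mathbb R)}\le1\}$. Take $\mu\in C_c^\infty(-\varepsilon,\varepsilon)$ and put $g=M^{-1}\mu$. By (8), (12) and (13),
$$\|g\|_*^2\le\|\mu\|_*^2\le C\varepsilon\ell\,\langle M^{-1}\mu,\mu\rangle .$$

Fix $\chi$ equal to $1$ near $0$. For small $\varepsilon$, (9) gives $A^{-1}\mu=\chi g-A^{-1}Bg$. Using this identity twice,
$$\langle A^{-1}\mu,\mu\rangle-\langle M^{-1}\mu,\mu\rangle=-\langle Bg,\chi g\rangle+\langle A^{-1}Bg,Bg\rangle .$$
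By (10), the last term is at most $C\|g\|_*^2$.

After symmetrization, $\langle Bg,\chi g\rangle=\iint K(s,t)g(s)g(t)\,ds\,dt$, with
$$K(s,t)=\tfrac12\big(\chi(s)-\chi(t)\big)^2\nu(s-t)+\chi(s)S_z(s,t)\chi(t)\in C^{2\beta}(\mathbb R^2).$$
The mixed second differences of $K$ are bounded by
$$C\min(|s-s'|,|t-t'|)^{2\beta}\le C|s-s'|^\beta|t-t'|^\beta .$$
So $s\mapsto\int K(s,t)g(t)\,dt$ has $C^\beta$ norm at most $C\|g\|_*$. It follows that $|\langle Bg,\chi g\rangle|\le C\|g\|_*^2$.

The two denominators in (12) therefore have ratio $1+O(\varepsilon\ell)$, uniformly in $\mu$. ∎

The next lemma gives a relative error for each branch, however small that branch is.

**Lemma 5.** Let $T$ be bounded and self-adjoint. Let $\tau_0$ be an eigenvalue of multiplicity $m$, with eigenprojection $P$, at distance $d>0$ from the rest of the spectrum. Let $W\ge0$ with $\|W\|\le d/8$, and let $w_1\ge\dots\ge w_m$ be the eigenvalues of $PWP$ on $\operatorname{ran}P$.

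Then the spectrum of $T-W$ within distance $d/4$ of $\tau_0$ consists of $m$ eigenvalues $\tau_0-t_j$, where $t_1\ge\dots\ge t_m\ge0$ and
$$|t_j-w_j|\le 2d^{-1}\|W\|\,w_j .$$

*Proof.* For $|t|\le d/4$, the compression $Z(t)$ of $T-W-\tau_0+t$ to $\ker P$ has an inverse of norm at most $2/d$. Extend this inverse by zero. The Schur complement on $\operatorname{ran}P$ is $t-F(t)$, where
$$F(t)=PW^{1/2}\big(1+W^{1/2}Z(t)^{-1}W^{1/2}\big)W^{1/2}P .$$
Thus $F(t)$ lies between $(1\pm2\|W\|/d)PWP$. Also $F'(t)=-PWZ(t)^{-2}WP\le0$.

Each ordered eigenvalue of $F(t)$ is therefore continuous and nonincreasing, with values in $[0,d/4]$. It has exactly one fixed point $t_j$. These fixed points give the spectrum in question, with multiplicities. The estimate follows from min–max. ∎

**Proposition 6.** Let $q_1\ge\dots\ge q_m$ be the eigenvalues of the matrix $\big(c_\ell(\phi_i(\varepsilon\,\cdot),\phi_j(\varepsilon\,\cdot))\big)_{i,j}$. Then
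$$\delta_j=\frac\varepsilon{2\pi}\,q_j\,\big(1+O(\varepsilon\ell)\big)\qquad(1\le j\le m).$$

*Proof.* Put $T=(H-z)^{-1}$, $W=T-(H_\varepsilon-z)^{-1}$ and $\tau_0=(\lambda-z)^{-1}$. For $h\in L^2(I)$, the function $(A_z^\varepsilon)^{-1}(h|_{I_\varepsilon})$ is the $\mathfrak a$-orthogonal projection of $A^{-1}h$ onto $V_\varepsilon$. So (3) gives
$$\langle Wu,u\rangle=2\pi\operatorname{cap}_\varepsilon[A^{-1}G_z^*u]\ge0 .$$

We have $G_z^*u=((-\Delta-z)^{-1}u)\circ\gamma$, and $H^2(\mathbb R^3)\subset C^{1/2}(\mathbb R^3)$. Lemma 3(a), Lemma 4 and (13) therefore give $\|W\|=O(\varepsilon\ell)$.

For an eigenfunction $\psi=G_\lambda\phi$, (4) gives $A^{-1}G_z^*\psi=\tau_0\phi/(2\pi)$. Hence
$$\langle W\psi,\psi\rangle=\frac{\tau_0^2}{2\pi}\operatorname{cap}_\varepsilon[\phi].$$
Now apply Lemmas 4 and 5, noting that $\delta_j=t_j/(\tau_0(\tau_0-t_j))$. ∎

## 4. Existence of the expansion and proof of Theorem 1

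**Lemma 7.** Let $\mathcal Y$ be a subspace of a real or complex Hilbert space, invariant under a symmetric operator $X$ and an orthogonal projection $\Pi$. For large $\ell$, let $M_\ell\ge1$ be self-adjoint with domain containing $\mathcal Y$, and write $M_\ell[\cdot]$ for its form. Assume
$$\|(M_\ell-\ell-X)u\|=O(\ell^{-N})\quad\text{for every }u\in\mathcal Y\text{ and every }N.$$
If $f\in\mathcal Y$ and $\Pi f=0$, then
$$\inf_{v\in\operatorname{ran}\Pi}M_\ell[f+v]\sim\ell\|f\|^2+\sum_{n\ge0}(-\ell)^{-n}\langle X(\Pi X)^nf,f\rangle .$$

*Proof.* Let $N\ge1$ and $g=\sum_{n=0}^N(-\ell)^{-n}(\Pi X)^nf$. The sum $\Pi(\ell+X)g$ telescopes, so $\|\Pi M_\ell g\|=O(\ell^{-N})$. Since $M_\ell\ge1$, every $v\in\operatorname{ran}\Pi$ satisfies
$$M_\ell[g+v]\ge M_\ell[g]-\|\Pi M_\ell g\|^2 .$$
The infimum is thus $M_\ell[g]+O(\ell^{-2N})$. Finally,
$$M_\ell[g]=\langle M_\ell g,f\rangle+\langle\Pi M_\ell g,g-f\rangle=\langle(\ell+X)g,f\rangle+O(\ell^{-N-1}).\qquad∎$$

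From now on we identify symbols with their Fourier multipliers. Take the Fréchet space
$$\mathcal Y=\Big\{u\in L^2(\mathbb R):\int|\xi|^t|\hat u|^2<\infty\ \text{ for all }|t|<1\Big\}.$$
It contains the polynomials restricted to $E$, and $X$ acts continuously on it. So does $\Pi_0=1_{\mathbb R\setminus E}$, because the Hilbert transform is bounded on $L^2(|\xi|^t\,d\xi)$ for $|t|<1$. Moreover,
$$0\le\omega_\ell-\ell-X\le Ce^{-\ell/4}|\xi|^{-1/4}.$$
Lemma 7 and polarization give, for polynomials $f,g$ restricted to $E$,
$$c_\ell(f,g)\sim c(f,g):=\ell\langle f,g\rangle+\sum_{n\ge0}(-\ell)^{-n}\langle X(\Pi_0X)^nf,g\rangle .\tag{14}$$
In particular, $D_j(\ell)\asymp\ell^j$.

**Proof of Theorem 1.** (a) Let $\phi\in\ker A_\lambda$ with $\|G_\lambda\phi\|=1$. Lemma 3(a) gives $\|\phi(\varepsilon\,\cdot)-\phi(0)\|_{C^\beta(\bar E)}=O(\varepsilon^\beta)$, uniformly in $\phi$. By (13),
$$c_\ell[\phi(\varepsilon\,\cdot)]^{1/2}=|\phi(0)|\,c_\ell[1]^{1/2}+O(\varepsilon^\beta\ell^{1/2}).$$
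Maximizing over $\phi$ gives $q_1=c_\ell[1]\sum_i\phi_i(0)^2+O(\varepsilon^\beta\ell)$. Restricting to the subspace $\phi(0)=0$ gives $q_j=O(\varepsilon^{2\beta}\ell)$ for $j\ge2$. Apply Proposition 6.

(b) For $j>m_0$, we have $\phi_j(\varepsilon\,\cdot)=O(\varepsilon^N)$ in $C^1(\bar E)$ for every $N$. Min–max and (13) then prove the assertion for these branches.

For $j\le m_0$, Taylor's formula gives
$$\phi_j(\varepsilon x)=a_j\varepsilon^{k_j}\big(x^{k_j}+O(\varepsilon)\big)\quad\text{in }C^1(\bar E).$$
Let $\Sigma_j$ be the $j$-th elementary symmetric function of $q_1,\dots,q_m$. It is the sum of the principal $j\times j$ minors of the matrix in Proposition 6. By (13) and $D_j\asymp\ell^j$, every minor other than the leading one is smaller than it by a factor $O(\varepsilon^2)$, and
$$\Sigma_j=D_j(\ell)\prod_{i\le j}a_i^2\varepsilon^{2k_i}\,\big(1+O(\varepsilon)\big).$$
Since $q_1\cdots q_j\le\Sigma_j\le\binom mj q_1\cdots q_j$, we get $q_j\asymp\varepsilon^{2k_j}\ell$. Hence $q_i/q_j=O(\varepsilon^2)$ for $i>j$, and so $\Sigma_j=q_1\cdots q_j(1+O(\varepsilon^2))$. Take the ratio $\Sigma_j/\Sigma_{j-1}$ and apply Proposition 6.

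(c) By Lemma 3(b), a nonzero $\phi\in\ker A_\lambda$ is analytic on the interval $I$. It cannot vanish to infinite order, so $m_0=m$. The branches in (b) then have distinct orders in $\varepsilon$. ∎

## 5. Proof of Theorem 2

### 5.1 A rank-one identity

Let $\dot c(f,g)=\partial\,c(f,g)$ for real polynomials $f,g$. Extend $c$ and $\dot c$ to $\mathbb F[x]$ by $\mathbb F$-bilinearity, and set
$$\mathcal B(f,g)=c(f,g)+c\big((1+x)f',g\big)+c\big(f,(1+x)g'\big)-\dot c(f,g).$$

**Lemma 8.** $\mathcal B(f,g)\,\mathcal B(1,1)=\mathcal B(f,1)\,\mathcal B(g,1)$.

*Proof.* It suffices to consider real polynomials. First replace $X$ in (14) by a real even symbol $y\in C_c^\infty(\mathbb R)$. The resulting series $c^y$ converges for $\ell>\|y\|_\infty$.

Write $(\ell+y)^{-1}=\ell^{-1}+k*{}$, with $k\in\mathcal S$ even. The series $c^y$ is the Schur complement of $\ell+y$ on $L^2(E)$. It is therefore the inverse of the compression of $(\ell+y)^{-1}$. In other words, $c^y(f,g)$ is the value at $v=1$ of $\int_{-1}^v\mu_fg$, where
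$$\ell^{-1}\mu_f(x)+\int_{-1}^vk(x-x')\mu_f(x')\,dx'=f(x).$$
This Fredholm equation is uniquely solvable and has a smooth kernel, so $\mu_f$ is smooth in $(x,v)$.

The derivative $\partial_v\mu_f$ solves the same equation with right side $-k(x-v)\mu_f(v)$. By symmetry of the kernel,
$$\frac d{dv}\int_{-1}^v\mu_fg=\mu_f(v)\Big(g(v)-\int_{-1}^vk(v-x)\mu_g(x)\,dx\Big)=\ell^{-1}\mu_f(v)\mu_g(v).\tag{15}$$

Now put $v=2t-1$ and $f_t(x)=f(-1+t(1+x))$. Rescaling gives
$$\int_{-1}^v\mu_fg=t\,c^{y(\cdot/t)}(f_t,g_t).$$
The derivative at $t=1$ is
$$\mathcal B^y(f,g)=c^y(f,g)+c^y\big((1+x)f',g\big)+c^y\big(f,(1+x)g'\big)-\tilde c^{\,y}(f,g).$$
Here $\tilde c^{\,y}$ is obtained from the series $c^y$ by replacing one factor $y$ at a time by $\xi y'(\xi)$ and summing. By (15), $\mathcal B^y$ satisfies the identity of the lemma for all large $\ell$. It therefore satisfies it coefficientwise.

Take $y=X(\xi)\,\eta(R^{-1}\ln|\xi|)$, where $\eta\in C_c^\infty$ equals $1$ near $0$, and let $R\to\infty$. Then $y\to X$ and $\xi y'\to1$ pointwise off $0$, and both are dominated by $C(1+|\ln|\xi||)$. These multipliers are equicontinuous on $\mathcal Y$ and converge strongly there. So we may pass to the limit in every coefficient.

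It remains to identify the limit of $\tilde c^{\,y}$. The term $n=0$ of (14) contributes $\langle f,g\rangle$. For $n\ge1$, replacing an outer factor of $X(\Pi_0X)^n$ by $1$ contributes zero, because $\Pi_0f=\Pi_0g=0$. The inner factors contribute $(n-1)X(\Pi_0X)^{n-1}$. Since $\partial(-\ell)^{1-n}=(n-1)(-\ell)^{-n}$, the limit is $\dot c$. ∎

**Proof of (a).** Define
$$\Lambda=\tfrac12\mathcal B(1,1)=\tfrac12(1-\partial)c(1,1),\qquad U_i=\frac{\mathcal B(x^i,1)}{2\Lambda},\qquad c_{i,j}=c(x^i,x^j).$$
By reflection, $c_\ell$ and $c$ vanish on pairs of opposite parity. Lemma 8 therefore gives
$$2\Lambda U_iU_j=\begin{cases}(i+j+1-\partial)\,c_{i,j},& i+j\text{ even},\\ i\,c_{i-1,j}+j\,c_{i,j-1},& i+j\text{ odd}.\end{cases}\tag{16}$$
The first line is the claimed expansion. It remains to derive the recursion for $U_i$.

For odd $i$, (16) gives $2\Lambda U_i=i\,c_{i-1,0}=2J_i(\Lambda U_{i-1})$. In particular, $2\Lambda U_1=c_{0,0}$.

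For even $i\ge2$, the second line with $j=1$ reads $c_{0,0}U_i=i\,c_{i-1,1}+c_{i,0}$. Apply $i+1-\partial$ and use the first line:
$$2\Lambda U_i+c_{0,0}(i-\partial)U_i=i\,c_{0,0}U_{i-1}+2\Lambda U_i .$$
Hence $U_i=J_iU_{i-1}$. ∎

### 5.2 The recursion

Let $\pi_k\in\mathbb F[x]$ be the monic orthogonal polynomials of $c$. They exist by (14), and $\pi_k$ has the parity of $k$. Put $N_k=c(\pi_k,\pi_k)$. Since $\partial\pi_k$ has degree less than $k$, we have $\partial N_k=\dot c(\pi_k,\pi_k)$. Orthogonality and parity give
$$\mathcal B(\pi_k,\pi_k)=(2k+1-\partial)N_k,\qquad \mathcal B(\pi_k,\pi_{k+1})=(k+1)N_k .$$

Write $N_k=\eta_kC_k$, where $\eta_k$ is the squared $L^2(E)$ norm of the monic Legendre polynomial of degree $k$. Then $\eta_{k+1}/\eta_k=(k+1)^2/((2k+1)(2k+3))$. Since $\mathcal B$ has rank one,
$$(J_{2k+1}^{-1}C_k)\,(J_{2k+3}^{-1}C_{k+1})=C_k^2 .$$
Set
$$h_k=\frac1{2k+1},\qquad s_k=2\sum_{j<k}h_j,\qquad \Lambda_k(\ell)=(J_{2k+1}^{-1}C_k)(\ell-s_k).$$
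Then $\Lambda_0=\Lambda$, and the last identity is (5).

Write $\Lambda_k=\ell+\sum_{n\ge0}d_{k,n}\ell^{-n}$. The step (5) is the identity map to first order in $h_k$. It is homogeneous if $\ell$ and $h_k$ have weight $1$ and $d_{k,n}$ has weight $n+1$. Consequently
$$d_{k+1,n}=d_{k,n}+h_k^2\,P_n(h_k,d_{k,0},\dots,d_{k,n-2}).\tag{17}$$
Here $P_0=0$, and $P_n$ is a rational polynomial, homogeneous of weight $n-1$, obtained by expanding (5).

Since $\sum h_k^2<\infty$, induction on $n$ shows that $d_{k,n}$ converges as $k\to\infty$. The series $C_k(\ell-s_k)=J_{2k+1}\Lambda_k$ has the same coefficientwise limit. We now identify it.

### 5.3 The limit

Let $p_k$ be the orthonormal Legendre polynomials on $E$. Put
$$\Pi_k=\Pi_0+\sum_{j<k}\langle\cdot,p_j\rangle p_j,\qquad X_k=X-s_k .$$
The series $N_k$ is a ratio of Gram determinants. Hence $C_k$ is the asymptotic expansion of $\min_{\deg q<k}c_\ell[p_k+q]$. Lemma 7, applied to $\omega_{\ell-s_k}$, $X_k$ and $\Pi_k$, gives
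$$C_k(\ell-s_k)=\ell+\sum_{n\ge0}(-\ell)^{-n}w_{k,n},\qquad w_{k,n}=\langle v_{k,n},X_kp_k\rangle,\quad v_{k,n}=(\Pi_kX_k)^np_k .$$
For $n\ge1$ we have $\|v_{k,n}\|^2=w_{k,2n-1}$. By §5.2, therefore, the vectors $v_{k,n}$ are bounded in $k$ for each fixed $n$.

In the complex space $L^2([0,2\pi],d\theta/2\pi)$, let $e_j=e^{\mathrm ij\theta}$ and $Y=-\ln|2\sin\theta|$. Let $\Pi_-$ be the projection onto the negative frequencies. We claim that for fixed $i,j\in\mathbb Z$ and $n\ge0$,
$$\langle X_k^np_{k+i},p_{k+j}\rangle\longrightarrow\langle Y^ne_i,e_j\rangle\qquad(k\to\infty).\tag{18}$$

Both sides vanish when $i-j$ is odd. For the even case, recall that for $\xi>0$,
$$\hat p_j(\xi)=(-\mathrm i)^j\sqrt{(j+\tfrac12)/\xi}\;\mathsf J_{j+1/2}(\xi),$$
where $\mathsf J$ is the Bessel function. For $i,j\ge0$, $i-j=2d$ and complex $|t|<1$, the Weber–Schafheitlin integral [DLMF, 10.22.57] gives
$$\int\Big|\frac\xi2\Big|^t\hat p_i\overline{\hat p_j}\,d\xi=\sqrt{(i+\tfrac12)(j+\tfrac12)}\;\frac{\Gamma(\frac{i+j+1+t}2)}{\Gamma(\frac{i+j+3-t}2)}\cdot\frac{(-1)^d\,\Gamma(1-t)}{\Gamma(1-\frac t2+d)\,\Gamma(1-\frac t2-d)}.\tag{19}$$
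By Cauchy's beta integral, the last fraction equals $\langle e^{tY}e_i,e_j\rangle$.

Replace $i,j$ by $k+i,k+j$. The factor in front of that fraction is then $k^t(1+o(1))$, uniformly for $|t|\le\frac12$. Since $s_k=\ln(4e^{\gamma_E}k)+o(1)$, we obtain
$$\langle e^{tX_k}p_{k+i},p_{k+j}\rangle\to\langle e^{tY}e_i,e_j\rangle$$
uniformly on that disc. Differentiating at $t=0$ proves (18).

We use (18) in the following form.

(∗) *If $u_k$ is bounded in $L^2(\mathbb R)$ and $\langle u_k,p_{k+i}\rangle\to\langle u,e_i\rangle$ for all $i$, then $\langle u_k,X_kp_{k+j}\rangle\to\langle u,Ye_j\rangle$ for all $j$.*

To prove this, split $X_kp_{k+j}$ into its projection onto $\operatorname{span}\{p_{k+i}:|i|\le R\}$ and a remainder. The coefficients of the projection converge by (18) with $n=1$. By (18) with $n=2$, the norm of the remainder then tends to the norm of the corresponding Fourier tail of $Ye_j$. That tail tends to zero as $R\to\infty$, which proves (∗).

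The space $\bigcap_{p<\infty}L^p$ is invariant under $Y$, and under $\Pi_-$ by M. Riesz's theorem. Using (∗) and the boundedness of $v_{k,n}$, induction on $n$ gives
$$\langle v_{k,n},p_{k+j}\rangle\to\langle(\Pi_-Y)^ne_0,e_j\rangle\quad\text{for all }j .$$
One more application of (∗) gives $w_{k,n}\to\langle Y(\Pi_-Y)^ne_0,e_0\rangle$.

Apply Lemma 7 with $M_\ell=\ell+Y$. It shows that $\lim_k\Lambda_k$ is the asymptotic expansion of
$$\inf_{v\in\operatorname{ran}\Pi_-}\int_0^{2\pi}(\ell+Y)|1+v|^2\frac{d\theta}{2\pi}=\exp\int_0^{2\pi}\ln(\ell+Y)\frac{d\theta}{2\pi}.$$
The equality is Szegő's theorem. Since $Y\ge-\ln2$ has moments of all orders, we may expand the logarithm under the integral. By the beta integral above, the moment generating function of $Y$ is
$$\frac{\Gamma(1-t)}{\Gamma(1-t/2)^2}=\exp\sum_{n\ge2}(1-2^{1-n})\frac{\zeta(n)}n\,t^n .$$
This proves (6).

Summing (17) now gives
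$$d_{k,n}=d_{\infty,n}-\sum_{j\ge k}h_j^2\,P_n(h_j,d_{j,0},\dots,d_{j,n-2}),\tag{20}$$
where $d_{\infty,n}$ are the coefficients of (6). This determines all $d_{k,n}$ by induction on $n$, and $d_n=d_{0,n}$. Part (b) is proved.

### 5.4 The coefficients

For integers $n_1,\dots,n_p\ge2$, consider the tails
$$t_k(n_1,\dots,n_p)=\sum_{j_1>\dots>j_p\ge k}h_{j_1}^{n_1}\cdots h_{j_p}^{n_p},$$
of weight $\sum n_i$. A product of tails is a sum of tails, and weights add. Also, for $n\ge2$,
$$\sum_{j\ge k}h_j^n\,t_j(n_1,\dots,n_p)=t_k(n_1,\dots,n_p,n)+t_k(n_1,\dots,n_p+n).$$
By (6), $d_{\infty,n}$ is a rational polynomial of weight $n+1$ in the numbers $\zeta(j)=t_0(j)/(1-2^{-j})$.

Induction in (20) shows that $d_{k,n}$ is a polynomial of weight $n+1$ in the $t_k(\cdots)$ and $t_0(\cdots)$, with rational coefficients independent of $k$. So $d_n$ is a rational linear combination of the numbers $t_0(n_1,\dots,n_p)$ of weight $n+1$. These are Hoffman's multiple $t$-values. Murakami [Mu] proved that, when all $n_i\ge2$, they are rational linear combinations of multiple zeta values of the same weight. This proves the first assertion of (c).

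Expanding (6), with $\zeta(2)^2=\frac52\zeta(4)$, gives
$$\Lambda_\infty=\ell-\frac{\zeta(2)}{4\ell}+\frac{\zeta(3)}{2\ell^2}-\frac{109\zeta(4)}{64\ell^3}+\cdots .$$
Hence $d_{k,0}=0$ for all $k$. With this value, expanding (5) gives
$$P_1=1,\qquad P_2=2h_k,\qquad P_3=4h_k^2-3d_{k,1}.$$
Therefore
$$d_1=-\tfrac14\zeta(2)-\tfrac34\zeta(2)=-\zeta(2),\qquad d_2=\tfrac12\zeta(3)-\tfrac74\zeta(3)=-\tfrac54\zeta(3).$$
Summing the identity $d_{k+1,1}^2-d_{k,1}^2=2h_k^2d_{k,1}+h_k^4$ gives $\sum_kh_k^2d_{k,1}=-\frac{105}{64}\zeta(4)$. So
$$d_3=\Big(-\frac{109}{64}-\frac{15}4-\frac{315}{64}\Big)\zeta(4)=-\frac{83}8\zeta(4).$$
This completes the proof of Theorem 2. ∎

As a check, (14) gives directly
$$d_1=-\|\Pi_0Xp_0\|^2=-\int_1^\infty(\operatorname{arcoth}x)^2\,dx=-\frac{\pi^2}6 .$$

## References

[AFHL] L. Abatangelo, V. Felli, L. Hillairet, C. Léna, *Spectral stability under removal of small capacity sets and applications to Aharonov–Bohm operators*, J. Spectr. Theory 9 (2019), 379–427.

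[AFN] L. Abatangelo, V. Felli, B. Noris, *On simple eigenvalues of the fractional Laplacian under removal of small fractional capacity sets*, Commun. Contemp. Math. 22 (2020).

[ALM] L. Abatangelo, C. Léna, P. Musolino, *Ramification of multiple eigenvalues for the Dirichlet-Laplacian in perforated domains*, J. Funct. Anal. 283 (2022), 109718; corrigendum, arXiv:2606.03996.

[BFKLR] J. Behrndt, R. L. Frank, C. Kühn, V. Lotoreichik, J. Rohleder, *Spectral theory for Schrödinger operators with δ-interactions supported on curves in ℝ³*, Ann. Henri Poincaré 18 (2017); arXiv:1601.06433.

[Co] G. Courtois, *Spectrum of manifolds with holes*, J. Funct. Anal. 134 (1995), 194–221.

[CW] H. Chen, T. Weth, *The Dirichlet problem for the logarithmic Laplacian*, Comm. Partial Differential Equations 44 (2019), 1100–1139.

[De] S. A. Denisov, *Continuous analogs of polynomials orthogonal on the unit circle. Krein systems*, arXiv:0908.4049.

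[DLMF] *NIST Digital Library of Mathematical Functions*.

[EK] P. Exner, S. Kondej, *Hiatus perturbation for a singular Schrödinger operator with an interaction supported by a curve in ℝ³*, J. Math. Phys. 49 (2008); arXiv:0712.0313. Numbering refers to the arXiv version.

[EY] P. Exner, K. Yoshitomi, *Eigenvalue asymptotics for the Schrödinger operator with a δ-interaction on a punctured surface*, Lett. Math. Phys. 65 (2003), 19–26; erratum 67 (2004), 81–82.

[FRS] V. Felli, P. Roychowdhury, G. Siclari, *On the splitting of fractional Dirichlet eigenvalues in perforated domains*, arXiv:2611.29580.

[Mu] T. Murakami, *On Hoffman's t-values of maximal height and generators of multiple zeta values*, Math. Ann. 382 (2022).

[Po] A. Posilicano, *A Krein-like formula for singular perturbations of self-adjoint operators and applications*, J. Funct. Anal. 183 (2001), 109–147; *Boundary triples and Weyl functions for singular perturbations of self-adjoint operators*, Methods Funct. Anal. Topology 10 (2004), 57–63.

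[SSV] R. Schilling, R. Song, Z. Vondraček, *Bernstein Functions: Theory and Applications*, 2nd ed., De Gruyter, 2012.
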